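\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{ATTAINABLE ACCURACY OF THE PARAMETERS OF GRAVITATIONAL WAVES FROM PULSARS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The accuracy with which the frequency, spin-down and position of a pulsar can be estimated in a wide search is determined at every signal-to-noise ratio. For a linear model of the phase and a large parameter space, the mean-square errors of the maximum likelihood estimator and of the best possible estimator are obtained with asymptotically exact constants. They give the signal-to-noise ratio below which no estimator attains the errors predicted by the Fisher matrix.
\end{abstract}

\section{Introduction}

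A search for gravitational waves from unknown pulsars must single out one signal from a very large family. Kr\'olak \cite{Kro} calculated the rms errors of the parameters of this signal from the Fisher matrix, and the calculation was later extended to more realistic signals \cite{JKS,JK2,Prix}. The Fisher matrix takes no account of outliers, which occur when a distant noise peak is mistaken for the signal. The usual remedy is to treat the parameter space as a set of independent cells \cite{RB}. Jaranowski and Kr\'olak applied it to pulsars \cite{JK3}, in the work closest to ours. It is an approximation, and it concerns only the maximum likelihood estimator. Bounds of the Ziv--Zakai type \cite{ZZ,NV} hold for all estimators, but they are one-sided and compare signals only two at a time. For a single parameter the exponential order of the outlier error is classical \cite{WJ,IK}, and Merhav has related it to the random energy model \cite{Mer}.

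Here we determine the errors themselves, up to a factor that tends to one as the parameter space grows, uniformly in the signal-to-noise ratio. We do this both for maximum likelihood and for the best of all estimators. The outlier terms of the two differ by an explicit factor between $4/\pi$ and $2$. In an all-sky search with $s$ spin-down parameters the Fisher errors become attainable only at $1+\sqrt{2/(s+3)}$ times the signal-to-noise ratio needed for detection, to leading order, and we obtain the exact shape of this transition. To our knowledge, exact asymptotics of these errors have not been proved before, even for a monochromatic signal.

The proof uses two known ideas: high peaks of a Gaussian field are nearly Poisson \cite{Adl,BH}, and their likelihoods add up to a stable random variable \cite{BKL}. We need both with small \emph{relative} error on rare events, so we derive them in that form.

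\section{A linear model of the pulsar signal}

We use the complex narrow-band representation of the data and take the noise to be white and Gaussian. Let $\langle\cdot\rangle$ be the average over $-T/2\le t\le T/2$ and let $(f_1|f_2)=\Re\langle f_1f_2^*\rangle$. The signal of unit norm is
\begin{equation}
e_\xi(t)=\exp[i\,\theta\cdot\gamma(t)]\sum_{l=1}^qA_lF_l(t),\qquad \xi=(\theta,A),
\label{sig}
\end{equation}
where $\theta\in\mathbb R^k$ and $A$ lies on the unit sphere $\mathbb S$ of $\mathbb C^q$. The model of \cite{Kro} is the case $q=1$, $F_1=1$, $k=s+3$, with
\begin{equation}
\theta\cdot\gamma(t)=\omega_1t+\dots+\omega_{s+1}t^{s+1}+a\cos\Omega t+b\sin\Omega t .
\label{phase}
\end{equation}
Here $\Omega=2\pi/1\,$yr, and $a,b$ encode the position in the sky.

In general we assume that the real functions $1,\gamma_1,\dots,\gamma_k$ are linearly independent and analytic on the closed interval, and that the $F_l$ are smooth with $\langle F_lF_j^*\rangle=\delta_{lj}$. We also assume that distinct $\xi$ give distinct signals and that the Fisher matrix $G_{ij}=(\partial_ie|\partial_je)$ is nonsingular. All this holds for (\ref{phase}) with any $s$ and $T$. The case $q=2$ includes the four-amplitude signal of \cite{JKS} for a known sky position, whenever that signal meets these conditions.

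The data consist of $d\,e_{\xi_0}$ and noise, where $d$ is the signal-to-noise ratio. The outputs of the matched filters are
\begin{equation}
X(\xi)=d\,\rho_{\xi_0}(\xi)+W_0(\xi),\qquad \rho_{\xi'}(\xi)=(e_{\xi'}|e_\xi).
\end{equation}
Here $W_0$ is a \emph{noise field}, that is, a centred Gaussian field with covariance $\rho$.

\section{Estimators and the size of the search}

We search a compact convex set $\Theta\subset\mathbb R^k$, and we put $D=\Theta\times\mathbb S$. Distances and volumes on $\mathbb R^k\times\mathbb S$ refer to the metric $G$, which does not depend on $\theta$. The dimension of $D$ is $n=k+2q-1$. We measure the size of the search by
\begin{equation}
N=\frac{|D|}{(2\pi)^{(n+1)/2}} .
\end{equation}
We keep the model (\ref{sig}) fixed and let $N\to\infty$, assuming that $\Theta$ contains a ball of radius $N^\epsilon$ for some fixed $\epsilon>0$. This is the case when the maximum frequency grows, because the ranges of all the parameters in (\ref{phase}) are proportional to it.

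Errors are averaged over the noise and over $\xi_0$ uniform in $D$. Then $\theta_0$ is uniform in $\Theta$, and we call its covariance matrix $\Sigma$. Let $K$ be the $\theta\theta$ block of $G^{-1}$, averaged over $D$. The Fisher prediction for the covariance of the errors is $K/d^2$.

The maximum likelihood estimator maximizes $X$ over $D$, which is the same as maximizing the statistic $\mathcal F=\max_AX^2/2$ over $\Theta$. For a linear combination $\lambda\cdot\theta$ of the parameters we denote its mean-square error by $\mathcal E_{\rm ML}$. We denote by $\mathcal E_{\min}$ the least mean-square error of any estimator, even one that knows $d$. This is also a lower bound on the worst-case error of every estimator. It is attained by the mean of the posterior distribution, whose density on $D$ is proportional to $e^{dX}$.

Finally, let
\begin{equation}
\Lambda(r)=Nr^{n-1}e^{-r^2/2},\qquad
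P=\E\bigl[1-e^{-\Lambda(|y|)}\bigr],
\label{P}
\end{equation}
where $y$ is a Gaussian vector in $\mathbb R^{n+1}$ with mean $(d,0,\dots,0)$ and unit covariance. Let $u$ be the largest root of $\Lambda(u)=1$, so that $u\sim\sqrt{2\log N}$. We write $\sim$ when the ratio of two quantities tends to one, and $\asymp$ when it stays between positive constants. We shall see that $u$ is the typical height of the highest noise peak, $|y|$ is the height of the signal peak, and $P$ is the probability of an outlier.

\section{The rms errors of the estimators}

Let $\Phi$ and $\varphi$ be the standard normal distribution function and density. Put $m=u/d$ and
\begin{equation}
\kappa(m)=\begin{cases}
1,& m\ge1,\\
(1-m)\,\Gamma(1-m)^{1/m},& 1/2<m<1,\\
\pi/2,& m\le1/2 .
\end{cases}
\end{equation}

\begin{theorem}
As $N\to\infty$, uniformly in $d\ge0$ and $\lambda\ne0$,
\begin{align}
\mathcal E_{\rm ML}&\sim\frac{\lambda^TK\lambda}{\max(d,u)^2}+2P\,\lambda^T\Sigma\lambda,\label{ML}\\
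\mathcal E_{\min}&\sim\frac{\lambda^TK\lambda}{\max(d,u)^2}+\kappa(m)P\,\lambda^T\Sigma\lambda.\label{min}
\end{align}
If $m$ tends to a limit $m_0\in(0,\infty]$, then
\begin{equation}
P\sim\begin{cases}
\Phi(u-d),& m_0\ge1,\\[2pt]
m^{n/2}\,\Gamma(2-1/m)\,\Phi(u-d),& 1/2<m_0<1,\\[2pt]
2^{-(3n-1)/2}Nd^{\,n-1}e^{-d^2/4}\,\Phi\bigl((d-2u)/\sqrt2\bigr),& m_0\le1/2 .
\end{cases}
\label{Pas}
\end{equation}
\end{theorem}

The function $\kappa$ is continuous and decreases from $\pi/2$ to $1$. Indeed, on the middle range $m\log\kappa=\log\Gamma(2-m)-(1-m)\log(1-m)$, and this expression is concave on $[0,1]$ and vanishes at $0$. Maximum likelihood is therefore suboptimal whenever outliers contribute a fixed fraction of the error.

To compare with the Fisher prediction, put $Q=\lambda^T\Sigma\lambda/\lambda^TK\lambda$ and let $d_*$ be the largest solution of $d^2QP=1$.

\begin{corollary}
At $d=d_*+x/\min(d_*-u,\,d_*/2)$ with $x$ fixed,
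\begin{equation}
\frac{\mathcal E_{\rm ML}}{\lambda^TK\lambda/d^2}\sim1+2e^{-x},\qquad
\frac{\mathcal E_{\min}}{\lambda^TK\lambda/d^2}\sim1+\kappa(u/d_*)\,e^{-x}.
\label{window}
\end{equation}
Moreover $d_*\sim\sqrt{2\log N}+\sqrt{2\log Q}$ if $Q\le N$, and $d_*\sim2\sqrt{\log(NQ)}$ if $Q\ge N$.
\end{corollary}

The leading order of $d_*$ is the one suggested by the error exponent of orthogonal signals \cite{WJ}. When the maximum frequency grows in the model (\ref{phase}) we have $Q\asymp N^{2/k}$, and so $d_*/u\to1+\sqrt{2/(s+3)}$.

\section{Peaks of the likelihood function}

It is enough to prove the theorem along sequences, and we may pass to subsequences on which quantities such as $d/u$ converge in $[0,\infty]$. The letters $c$ and $C$ denote positive constants that may change from line to line. We write $B(\xi,R)$ for a ball and $\|f\|_E$ for the $C^2$ norm of $f$ on a set $E$.

\subsection{The correlation function}

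Translations of $\theta$ are isometries and $\mathbb S$ is compact, so all local estimates are uniform in $\xi$. Since $1-\rho_\xi(\xi')$ is half the squared norm of $e_\xi-e_{\xi'}$, in normal coordinates $v$ centred at $\xi$ we have
\begin{equation}
\rho_\xi=1-|v|^2/2+O(|v|^3).
\label{local}
\end{equation}

For every unit vector $\vartheta$ and every $t$, some derivative of $\vartheta\cdot\gamma$ of positive order is nonzero at $t$. By compactness, finitely many neighbourhoods in $(\vartheta,t)$ suffice, on each of which one such derivative is bounded below. Van der Corput's estimates (\cite{Ste}, Ch.~VIII, \S1) then show that $\rho_\xi(\xi')$ and each of its derivatives are $O(\dist(\xi,\xi')^{-\nu})$ for some $\nu>0$. This decay, Eq.~(\ref{local}) and the distinctness of the signals give
\begin{equation}
1-\rho_\xi(\xi')\ge c\min\{\dist(\xi,\xi')^2,1\}.
\label{gap}
\end{equation}
If $W$ is a noise field and $E$ is covered by $j$ unit balls, the Borell--Sudakov--Tsirelson inequality (\cite{AW}, Ch.~2) on each ball gives
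\begin{equation}
\Pr(\|W\|_E>z)\le Cj\,e^{-cz^2}.
\label{sup}
\end{equation}
By Anderson's inequality the same bound holds for the residual of $W$ after regression on finitely many of its values and derivatives.

\begin{lemma}
Let $r\to\infty$ and $1\le R\le r^C$. Let $f$ be smooth on $B=B(\xi,R)$, with $f(\xi)=r$ and $\|f-r\rho_\xi\|_B\le C\log r$. Then $f$ has a unique maximum point in $B$, with normal coordinates and height
\[
\hat v=\frac{\nabla f(\xi)}{r}+O\Bigl(\frac{\log^2r}{r^2}\Bigr),\qquad
\hat r=\bigl(r^2+|\nabla f(\xi)|^2\bigr)^{1/2}+o(1/r),
\]
and $\hat v=0$ if $\nabla f(\xi)=0$. If $d\asymp r$, the integrals of $e^{df}$ over $B$ and over $B(\xi,1)$ are both $\sim w(\hat r)$, where
\begin{equation}
w(r)=\Bigl(\frac{2\pi}{dr}\Bigr)^{n/2}e^{dr}.
\end{equation}
Under the probability density proportional to $e^{df}$ on $B$, the mass outside a fixed coordinate neighbourhood is $O(e^{-cr^2})$. Inside it, $\sqrt{dr}\,(v-\hat v)$ converges with all its moments to a standard normal vector.
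\end{lemma}

\begin{proof}
By (\ref{local}) the Hessian of $f$ is $-r(I+O(|v|))+O(\log r)$, so $f$ is strictly concave on a small ball of fixed radius. Outside that ball $f\le(1-c)r$ by (\ref{gap}). Since $|\nabla f(\xi)|=O(\log r)$, Taylor's formula gives $\hat v$, and it gives $\hat r=r+|\nabla f(\xi)|^2/(2r)+O(r^{-2}\log^3r)$. On the small ball $f\le\hat r-cr|v-\hat v|^2$. The other statements follow by rescaling $v-\hat v$ and dominated convergence.
\end{proof}

\subsection{Noise peaks}

Until the last step of Section 6 we assume $d\le C_0u$, where $C_0$ is a large constant fixed in that step. Put $L=\log u$. Let $R$ be a fixed power of $u$, so large that $\rho$ and its derivatives up to order four are $O(u^{-3})$ at distances of at least $R$. We call a quantity \emph{negligible} if it is $O(u^{-j})$ for every $j$.

Let $D^+$ be the $2R$-neighbourhood of $D$, and let $D^\circ$ be the set of points farther than $R$ from the complement of $D$. By convexity $|D^+\setminus D^\circ|/|D|\le CRN^{-\epsilon}$, which is negligible. So is the fraction of $D$ in a ball of radius $2R$.

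We discard throughout the event that $|y|$, or $|W|+|\nabla W|$ somewhere on $D^+$, exceeds $C_1u$. By (\ref{sup}) its probability is at most $e^{-C_2u^2}$, where $C_2$ can be made as large as we wish by the choice of $C_1$. All probabilities that we compute are at least $e^{-Cu^2}$, so they are not affected.

For a noise field $W$ let $M=\max_DW$, attained at $\xi_W$, and put
\[
S=\int_De^{dW},\qquad h(r)=\E\frac{S}{S+w(r)} .
\]

\begin{lemma}
Let $u/3\le r\le2C_0u$, and in (b) and (c) let $d\asymp u$.

(a) $\Pr(M>r)\sim1-e^{-\Lambda(r)}$. Given $M>r$, the law of $\xi_W$ is within $o(1)$ of the uniform law in total variation. Given $M>r$, and for any $\delta=o(1/u)$, the probability that $W<M-\delta$ on $D\setminus B(\xi_W,1)$ tends to one.

(b) If $\Lambda(r)\to\infty$ then $h(r)\to1$. If $r/d\to\beta<1$ then $h(r)\sim H_\beta(\Lambda(r))$, where
\begin{equation}
H_\beta(\Lambda)=\int_0^\infty e^{-z}\bigl[1-\exp\bigl(-\Lambda\,\Gamma(1-\beta)z^\beta\bigr)\bigr]\,dz .
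\label{H}
\end{equation}

(c) $h(r)\le C\Lambda(r)\bigl[1+u\int_0^\infty e^{-(d-r)x-x^2/2}\,dx\bigr]$.
\end{lemma}

The first statement of (a) is a false alarm formula of the kind used in \cite{JK3}.

\begin{proof}
Suppose first that $\Lambda(r)\to\Lambda_\infty<\infty$. Fix $x_0>0$ and put $\ell=r-x_0/r$.

\emph{High points lie on regular peaks.} Call $\xi$ regular if $\|W-W(\xi)\rho_\xi\|_{B(\xi,R)}\le L$. Take a net of $O(Nu^{2n})$ points of $D$ with spacing $u^{-2}$. If $W\ge\ell$ at an irregular point, the nearest net point $\xi'$ satisfies
\[
W(\xi')\ge\ell-C/u,\qquad \|W-W(\xi')\rho_{\xi'}\|_{B(\xi',R+1)}\ge L/2 .
\]
These two events are independent, and by (\ref{sup}) the second has negligible probability. Summing over the net shows that such a point exists with probability $o(\Lambda(r))$. The same sum over the net points near $D\setminus D^\circ$ shows that $W$ reaches $\ell$ there with probability $o(\Lambda(r))$.

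By a \emph{peak} we mean a regular critical point in $D^\circ$ with height in $[\ell,C_1u]$. By Lemma 1, distinct peaks are at least $R$ apart. Outside the events just described, every point of $D$ with $W\ge\ell$ lies within $O(L/u)$ of a peak that is at least as high.

\emph{Distribution of the peaks.} We use the Kac--Rice formula (\cite{AW}, Theorems 6.3 and 6.4). It states that the expected number of ordered $j$-tuples of distinct peaks has, at positions $\xi_i$ and heights $r_i$, the density
\[
p_j\;\E\Bigl[\mathbf 1\{\text{all }\xi_i\text{ regular}\}\prod_i|\det\nabla^2W(\xi_i)|\;\Big|\;W(\xi_i)=r_i,\ \nabla W(\xi_i)=0\Bigr],
\]
where $p_j$ is the joint density of the conditioning variables at these values. Only points at least $R$ apart contribute. For them the covariance matrix of these variables is $I+O(u^{-3})$, so that $p_j\sim\prod_i(2\pi)^{-(n+1)/2}e^{-r_i^2/2}$. The conditional Hessians equal $-r_iI$ plus terms with bounded moments.

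If the points are at least $2R$ apart, the conditional mean of $W$ on $B(\xi_i,R)$ is $r_i\rho_{\xi_i}+O(u^{-2})$. By (\ref{sup}) they are then all regular with probability tending to one. The density is therefore at most
\[
(1+o(1))\prod_i|D|^{-1}Nr_i^ne^{-r_i^2/2},
\]
with asymptotic equality for all but a negligible fraction of the positions in $D^j$.

In the variables $x_i=r(r_i-r)\ge-x_0$ each factor is asymptotic to $|D|^{-1}\Lambda(r)e^{-x_i}$ and bounded by a multiple of it. Let $E\subset D$ be any sets for which $|E|/|D|$ converges. If $\Lambda_\infty>0$, the method of moments shows that the $x_i$ converge to a Poisson process of intensity $\Lambda_\infty e^{-x}$, each peak falling in $E$ independently with probability $\lim|E|/|D|$. If $\Lambda_\infty=0$, the expected number of pairs of peaks is $O(\Lambda(r)^2)$. Up to an error $o(\Lambda(r))$ there is then at most one peak, and it has the density just found. Both cases give (a).

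\emph{The integral $S$.} Let $S_\ell$ be the part of $S$ that comes from points with $W<\ell$. Direct integration gives
\begin{equation}
\frac{\E S_\ell}{w(r)}=\frac{|D|}{w(r)}\int_{-\infty}^\ell e^{dz}\varphi(z)\,dz
\le Cu\,\Lambda(\ell)\,e^{-d(r-\ell)}\int_0^\infty e^{-(d-\ell)x-x^2/2}\,dx .
\label{low}
\end{equation}
If $r/d\to\beta<1$, this is at most $C\Lambda(r)e^{-(1/\beta-1)x_0}$ for large $N$, with $C$ independent of $x_0$. By Lemma 1 the unit balls around the peaks contribute $(1+o(1))\sum_iw(r_i)$ to $S$, and $w(r_i)/w(r)\sim e^{x_i/\beta}$. Outside the exceptional events, the rest of $D$ contributes at most $S_\ell$.

The function $z/(1+z)$ is bounded and Lipschitz, so we may let first $N$ and then $x_0$ tend to infinity. For $\Lambda_\infty>0$ we obtain $h(r)\to\E[\Xi/(1+\Xi)]$, where $\Xi=\sum e^{x_i/\beta}$ is summed over the Poisson process on the whole line. Now
\[
\E e^{-z\Xi}=\exp\bigl(-\Lambda_\infty\Gamma(1-\beta)z^\beta\bigr),\qquad
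\frac1{1+\Xi}=\int_0^\infty e^{-z-z\Xi}\,dz,
\]
which gives (\ref{H}). For $\Lambda_\infty=0$ we obtain
\[
\frac{h(r)}{\Lambda(r)}\to\int_{-\infty}^\infty\frac{e^{-x}\,dx}{1+e^{-x/\beta}}=\Gamma(1-\beta)\Gamma(1+\beta)=H_\beta'(0).
\]

\emph{Remaining statements.} If $\Lambda(r)\to\infty$, apply the above at the level $u-x_0/u$. A peak above it exists with probability tending to $1-\exp(-e^{x_0})$, and the ratio of its weight to $w(r)$ tends to infinity. Letting $x_0\to\infty$ gives (a) and (b) in this case. Finally $h(r)\le\Pr(M\ge r)+\E S_r/w(r)$, and (c) follows from (a) and from (\ref{low}) with $\ell=r$.
\end{proof}

\section{Derivation of the rms errors}

We let $\hat\xi$ stand either for the maximum likelihood point or for a random draw from the posterior. Given the data, the draw and $\xi_0$ are independent and have the same law. They are therefore exchangeable, and $\mathcal E_{\min}$ is half the mean-square error of the draw. Put $B=B(\xi_0,R)$ and let $\mathcal O$ be the outlier event $\hat\xi\notin B$. In Steps 2--5 we assume $u/2\le d\le C_0u$.

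\medskip\noindent\emph{Step 1. Separation of the signal peak from the noise.}
Let $y=(y_0,y')=(X(\xi_0),\nabla X(\xi_0))$, in an orthonormal frame. These are the components of the data along the orthonormal vectors $e_{\xi_0}$ and $\partial_ie_{\xi_0}$, so $y$ has the law used in (\ref{P}). The components orthogonal to them are pure noise. We may therefore construct $X$ from \emph{independent} $\xi_0$, $y$ and a noise field $W$, as
\begin{equation}
X=W+\bigl(y_0-W(\xi_0)\bigr)\rho_{\xi_0}+\bigl(y'-\nabla W(\xi_0)\bigr)\cdot\nabla_{\xi_0}\rho_{\xi_0}.
\label{couple}
\end{equation}
Outside $B$ this gives $X=W+O(u^{-2})$.

We compare $(\hat\xi,\mathcal O)$ with a pair $(\tilde\xi,\tilde{\mathcal O})$ that is independent of $\xi_0$. For maximum likelihood, $\tilde\xi=\xi_W$ and $\tilde{\mathcal O}=\{M>|y|\}$. For the posterior draw, given $y$ and $W$, the point $\tilde\xi$ has density $e^{dW}/S$, and $\tilde{\mathcal O}$ occurs independently with probability $S/(S+w(|y|))$.

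\medskip\noindent\emph{Step 2. The realizations that produce outliers.}
Put $r_*=\min\{d,\max(u,d/2)\}$ and
\[
\mathcal G=\bigl\{\xi_0\in D^\circ,\ \ |y-(r_*,0)|\le L,\ \ \|W\|_B\le L\bigr\}.
\]
We claim that $\mathcal O\setminus\mathcal G$ and $\tilde{\mathcal O}\setminus\mathcal G$ have probability $o(P)$. Define
\[
Z=\min\Bigl\{1,\int_{D^+}\min\bigl(1,e^{d(W-y_0)}\bigr)\Bigr\},\qquad V_0=|D\cap B(\xi_0,u^{-2})| .
\]
Given $\xi_0$, $y$ and $W$, both $\mathcal O$ and $\tilde{\mathcal O}$ have probability at most $u^CZ/V_0$. Indeed, if $M\ge y_0-1/u$, the bound on $\nabla W$ gives $Z\ge cu^{-2n}$ and there is nothing to prove. Otherwise neither event occurs for maximum likelihood. For the posterior draw we then use $\min(1,Se^{-dy_0})\le Z$, together with
\[
\int_{D\cap B}e^{dX}\ge cV_0e^{dy_0},\qquad w(|y|)\ge u^{-C}e^{dy_0}.
\]

Next we average over $W$. For $0\le z\le d$ we have $\min(1,e^{dx})\le e^{zx}$. Since $|D^+|\le Ce^{u^2/2}$, it follows that
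\begin{equation}
\E(Z\mid y)\le C\min\bigl(1,e^{u^2/2-\psi(y_0)}\bigr),\qquad
\psi(y_0)=\max_{0\le z\le d}(zy_0-z^2/2).
\label{chernoff}
\end{equation}
Restricting $Z$ to the event $\|W\|_B>L$ multiplies this bound by a negligible factor. For the first entry of the minimum this is (\ref{sup}). For the second, condition on $W(\xi)$ inside the integral. If $\dist(\xi,\xi_0)>2R$, this shifts $W$ on $B$ by $O(u^{-2})$, and (\ref{sup}) applies to the residual. The other points $\xi$ fill a negligible fraction of $D^+$.

To average over $\xi_0$, cut $D$ by a grid into $O(Nu^{2n})$ cells of diameter less than $u^{-2}$. The integral of $1/V_0$ over each cell is at most one. Hence $\E V_0^{-1}\le Cu^{2n}$, and the part that comes from $\xi_0\notin D^\circ$ is negligible.

The average of (\ref{chernoff}) over $y$ is a multiple of the integral of $e^{-J}$, where
\[
J(y)=\tfrac12|y-(d,0)|^2+\max\{0,\psi(y_0)-u^2/2\}.
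\]
The second term is convex, and $J$ has its minimum $J_*$ at $(r_*,0)$. Thus $J\ge J_*+|y-(r_*,0)|^2/2$. The failure of any of the three conditions in $\mathcal G$ therefore contributes a negligible multiple of $e^{-J_*}$. On the other hand, integrating (\ref{P}) over the ball of radius $1/u$ about $(r_*,0)$ gives $P\ge u^{-C}e^{-J_*}$. This proves the claim.

The integrand of (\ref{P}) obeys the bound (\ref{chernoff}) as well. So in $P$, and in $\E h(|y|)$, the range $||y|-r_*|>L$ contributes $o(P)$.

\medskip\noindent\emph{Step 3. The probability of an outlier.}
By Step 2 and Lemma 2(a), $\Pr(\tilde{\mathcal O})\sim P$ for maximum likelihood. For the posterior draw $\Pr(\tilde{\mathcal O})=\E h(|y|)$. We show that this is $\sim\kappa P$, and prove (\ref{Pas}) at the same time. For $|r-r_*|\le L$ the noncentral chi density of $|y|$ is
\[
p(r)=r\,(r/d)^{(n-1)/2}e^{-(r^2+d^2)/2}I_{(n-1)/2}(rd)\sim(r/d)^{n/2}\varphi(r-d).
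\]

(i) Let $1/2<m_0<1$. Put $r=u+x/u$ and $\sigma=1/m-1$. Then
\[
p(r)\sim m^{n/2}\varphi(d-u)\,e^{\sigma x-x^2/(2u^2)},\qquad \Lambda(r)\to e^{-x}.
\]
Both $h$ and $1-e^{-\Lambda}$ are at most $C\min(1,e^{-x})$, and $\sigma$ has a limit in $(0,1)$. Dominated convergence applies, and for $c>0$
\begin{equation}
\int_{-\infty}^\infty e^{\sigma x}\bigl[1-\exp(-ce^{-x})\bigr]\,dx=c^\sigma\,\Gamma(1-\sigma)/\sigma .
\label{mellin}
\end{equation}
Taking $c=1$ gives the second line of (\ref{Pas}). Using (\ref{H}) with $\beta=m_0$ gives
\[
\frac{\E h(|y|)}{P}\sim\int_0^\infty e^{-z}\bigl[\Gamma(1-m)z^m\bigr]^\sigma dz
=\Gamma(1-m)^\sigma\,\Gamma(2-m)=\kappa(m).
\]

(ii) Let $m_0\le1/2$, so that $r/d\to1/2$. For fixed $x_1$ the range $r\le u+x_1/u$ contributes $o(P)$. If $m_0<1/2$, this is because it lies outside $|r-r_*|\le L$. If $m_0=1/2$, its part with $|r-r_*|\le L$ contributes $O(\varphi(d-u)/u)$. At the same time $uP/\varphi(d-u)\to\infty$ by Fatou's lemma, since the integral (\ref{mellin}) diverges at $\sigma=1$.

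As $x_1$ is arbitrary, only small values of $\Lambda$ matter. There $1-e^{-\Lambda}\sim\Lambda$ and $h\sim H_{1/2}'(0)\Lambda=\pi\Lambda/2$. So the ratio tends to $\pi/2$, and
\[
P\sim2^{-n/2}N(d/2)^{n-1}\int_u^\infty\varphi(r-d)\,e^{-r^2/2}\,dr,
\]
which is the third line of (\ref{Pas}).

(iii) Let $m_0\ge1$. If $d-u\to-\infty$, then $\Lambda(|y|)\to\infty$ in probability and both averages tend to one. Otherwise we may assume $d-u\ge-C$. Put $\Delta=\max(1,d-u)=o(u)$ and $\eta=(u\Delta)^{-1/2}$. Then $\Phi(u-d)\asymp\varphi(d-u)/\Delta$, $\eta\Delta\to0$ and $\eta u\to\infty$.

The integrals of $p$ from $r_*-L$ to $u\pm\eta$ are both $\sim\Phi(u-d)$. For $r\le u-\eta$ both $h$ and $1-e^{-\Lambda}$ tend to one. For $u+\eta\le r\le u+L$ the integral in Lemma 2(c) is at most $Ce^{(r-u)^2}/\Delta$, because $(r-u)x\le(r-u)^2+x^2/4$. In this range, therefore,
\[
p(r)\bigl[h(r)+\Lambda(r)\bigr]\le C\varphi(d-u)\,\frac u\Delta\,e^{-u(r-u)/2},
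\]
and the integral of the right side is $o(\Phi(u-d))$. Hence $\E h(|y|)\sim P\sim\Phi(u-d)$.

\medskip\noindent\emph{Step 4. The error caused by outliers.}
On $\mathcal G$, Eq.~(\ref{couple}) shows that Lemma 1 applies to $X$ on $B$. It gives
\[
\max_BX=|y|+o(1/u),\qquad \int_Be^{dX}\sim w(|y|).
\]
For maximum likelihood, $\mathcal O$ and $\tilde{\mathcal O}$ can then differ only if $M=|y|+o(1/u)$. By Lemma 2(a) this has probability $o(P)$. When both events occur, $W(\hat\xi)\ge M-O(u^{-2})$. By the same lemma $\dist(\hat\xi,\tilde\xi)\le1$, except with probability $o(P)$.

For the posterior draw, $\int_Be^{dW}=o(w(|y|))$ on $\mathcal G$. The posterior density outside $B$ is thus $(1+o(1))e^{dW}/(S+w(|y|))$. Also $\Pr(\tilde{\mathcal O},\,\tilde\xi\in B)=o(P)$, because $\xi_0$ is uniform and independent of $(\tilde\xi,\tilde{\mathcal O})$. The law of $(\xi_0,\hat\xi)$ on $\mathcal O$ is therefore within $o(P)$ in total variation of the law of $(\xi_0,\tilde\xi)$ on $\tilde{\mathcal O}$.

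Let $\chi(\xi)=\lambda\cdot(\theta-\E\theta_0)/(\lambda^T\Sigma\lambda)^{1/2}$. The width of a convex body in any direction is at most a constant, depending on $k$, times its standard deviation in that direction. Hence $\chi$ is bounded and $\lambda^T\Sigma\lambda\ge cN^{2\epsilon}|\lambda|^2$. In particular $\chi$ varies negligibly over a unit ball. Since $\chi(\xi_0)$ has mean zero and unit variance, the comparison above gives, for both choices of $\hat\xi$,
\[
\E\bigl[\chi(\xi_0)^2;\mathcal O\bigr]=\Pr(\tilde{\mathcal O})+o(P),\qquad
\E\bigl[\chi(\xi_0)\chi(\hat\xi);\mathcal O\bigr]=o(P).
\]
Moreover $\E[\chi(\hat\xi)^2;\mathcal O]=\Pr(\tilde{\mathcal O})+o(P)$. For maximum likelihood this follows from the uniformity in Lemma 2(a), and for the draw from exchangeability. Outliers thus contribute
\[
\bigl(2\Pr(\tilde{\mathcal O})+o(P)\bigr)\,\lambda^T\Sigma\lambda
\]
to the mean-square error. With Step 3, and the factor $1/2$ for the draw, this gives the second terms of (\ref{ML}) and (\ref{min}).

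\medskip\noindent\emph{Step 5. Small errors.}
Outside $\mathcal O$ the error is at most $CR|\lambda|$. If $P\ge N^{-\epsilon}$, its square and the first terms of (\ref{ML}) and (\ref{min}) are all $o(P\lambda^T\Sigma\lambda)$, and we are done.

If $P<N^{-\epsilon}$, then $d>u$ and $\mathcal O$ has negligible probability. The event $\mathcal G$ with $r_*$ replaced by $d$ fails with negligible probability as well. Errors of size $O(R|\lambda|)$ on such events contribute $o(|\lambda|^2/d^2)$. Lemma 1 now places the maximum at $\hat v=y'/d+o(1/d)$. The mean of $|\nabla(\lambda\cdot\theta)|^2$ over $D$ is $\lambda^TK\lambda$, so the contribution for maximum likelihood is $\sim\lambda^TK\lambda/d^2$. The posterior draw has a further asymptotically centred scatter of the same variance about $\hat v$. This doubles the contribution, and the factor $1/2$ restores it.

\medskip\noindent\emph{Step 6. Weak signals.}
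Let $d\le u/2$, so that $P\to1$. With probability tending to one, $M>2u/3$ while $X$ and $W$ are at most $d+CL$ on $B$. By Lemma 2(a) the maximum likelihood point is then, with probability tending to one, within unit distance of $\xi_W$.

The field $W$ is odd under the isometry $A\mapsto-A$, so $S\ge|D|$ by Jensen's inequality. The integrals of $e^{dX}$ and $e^{dW}$ over $B$ are at most $e^{u^2/4+o(u^2)}=o(|D|)$. The posterior is thus within $o(1)$ of $e^{dW}/S$ in total variation. The calculation with $\chi$ in Step 4 applies with $\tilde{\mathcal O}$ replaced by the sure event.

\medskip\noindent\emph{Step 7. Strong signals.}
Let $d\ge C_0u$. For maximum likelihood, $X(\hat\xi)\ge X(\xi_0)$ and (\ref{gap}) give
\[
c\,d\min\{\dist(\hat\xi,\xi_0)^2,1\}\le W_0(\hat\xi)-W_0(\xi_0).
\]
By (\ref{sup}) the distance exceeds one with probability at most $CNe^{-cd^2}$. The same bound holds for $P\le\Pr(|y|<d/2)+\Lambda(d/2)$. Since $\Theta$ is convex and contains a unit ball, its diameter is $O(N)$. We fix $C_0$ so large that $N^3e^{-cd^2}=o(d^{-2})$. Large errors and the terms containing $P$ are then $o(|\lambda|^2/d^2)$.

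When the distance is at most one, $d\cdot\dist(\hat\xi,\xi_0)\le C\|W_0\|_{B(\xi_0,1)}$, which has bounded moments. With probability tending to one, Lemma 1 applies to $X$ with $R=1$ and gives $\hat v=y'/d+o(1/d)$. This proves (\ref{ML}), and hence the upper bound in (\ref{min}).

With probability tending to one, the posterior mass outside $B(\xi_0,1)$ is at most $CNd^{\,n}e^{-cd^2}=o(1)$. By Lemma 1 the posterior variance of $\lambda\cdot\theta$ is then at least $(1-o(1))|\nabla(\lambda\cdot\theta)|^2/d^2$. Averaging gives the lower bound, and the theorem is proved. \qed

\begin{proof}[Proof of the corollary]
We have $cN^{2\epsilon}\le Q\le CN^2$. Step 7 and the first line of (\ref{Pas}) show that every limit of $u/d_*$ lies in $(0,1)$. Taking logarithms in (\ref{Pas}) gives $(d_*-u)^2/2\sim\log Q$ when $d_*\le2u$, and $d_*^2/4\sim\log(NQ)$ when $d_*\ge2u$. By (\ref{Pas}) the stated shift of $d$ multiplies $d^2P$ by $e^{-x}+o(1)$. Eq.~(\ref{window}) now follows from (\ref{ML}) and (\ref{min}).
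\end{proof}

\section{Numerical values for an all-sky search}

For the model (\ref{phase}), $K=g^{-1}$ with $g_{ij}=\langle\gamma_i\gamma_j\rangle-\langle\gamma_i\rangle\langle\gamma_j\rangle$, and $N=V\sqrt{\det g}/(2\pi)^{k/2}$, where $V$ is the Euclidean volume of $\Theta$.

We expand $\cos\Omega t$ and $\sin\Omega t$ in Legendre polynomials of $2t/T$. The coefficients are $\pm(2l+1)j_l$, where $j_l$ is the spherical Bessel function at $\Omega T/2$, with $l$ even for the cosine and odd for the sine. The terms with $l\le s+1$ are absorbed by the polynomial part of the phase. The two remainders are orthogonal. Their squared norms $E_+$ and $E_-$ are the sums of $(2l+1)j_l^2$ over even and over odd $l>s+1$. Hence, for any $s$ and $T$,
\begin{equation}
K_{aa}=\frac1{E_+},\qquad K_{bb}=\frac1{E_-},\qquad
\det g=E_+E_-\prod_{l=1}^{s+1}\frac{T^{2l}\,(l!)^4}{(2l+1)\,[(2l)!]^2}.
\end{equation}
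For $s=2$ the same expansion gives $T^2K_{\omega_1\omega_1}=75+(6j_1+21j_3)^2/E_-$.

We take $s=2$ and the reference values of \cite{Kro}: $T=1/3\,$yr, $\omega_{\max}/2\pi=1\,$kHz and a minimum spin-down age $\tau=40\,$yr. For $j=0,1,2$ the parameter $\omega_{1+j}$ ranges over an interval of length $\omega_{\max}/\tau^j$. The pair $(a,b)$ ranges over a disc of radius $\omega_{\max}\times499\,$s. Then $N\simeq3\times10^{28}$ and $u\simeq12.5$.

For $\omega_1$, $a$ and $b$ respectively we find
\begin{equation}
Q\simeq1.2\times10^{13},\ \ 3.2\times10^{7},\ \ 3.6\times10^{5},\qquad
d_*\simeq20.6,\ \ 18.8,\ \ 18.0 .
\end{equation}
Table 1 gives the rms error of the frequency. All these numbers are values of the asymptotic formulae (\ref{ML})--(\ref{Pas}). We have not bounded the remainder at finite $N$.

\begin{table}[ht]
\caption{The rms error of the frequency, in Hz.}
\vspace{0.3cm}
\centering
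\begin{tabular}{|c|c|c|c|c|}
\hline
$d$ & $P$ & Fisher matrix & maximum likelihood & best estimator\\
\hline
10 & $0.99$ & $8.2\times10^{-6}$ & $410$ & $290$\\
14 & $5\times10^{-2}$ & $5.9\times10^{-6}$ & $93$ & $73$\\
16 & $1.4\times10^{-4}$ & $5.1\times10^{-6}$ & $4.9$ & $4.0$\\
18 & $1.0\times10^{-8}$ & $4.6\times10^{-6}$ & $4.2\times10^{-2}$ & $3.5\times10^{-2}$\\
20 & $1.8\times10^{-14}$ & $4.1\times10^{-6}$ & $5.5\times10^{-5}$ & $4.7\times10^{-5}$\\
22 & $8\times10^{-22}$ & $3.7\times10^{-6}$ & $3.7\times10^{-6}$ & $3.7\times10^{-6}$\\
\hline
\end{tabular}
\end{table}

At $d=10$ the Fisher value is close to the relative error $7.9\times10^{-9}$ at $1\,$kHz obtained in \cite{Kro} from the leading power of $T$. At that signal-to-noise ratio, however, no estimator does appreciably better than quoting the centre of the band. A few units above $u$ the Fisher matrix describes the typical error, while rare outliers still dominate the rms error. It describes the rms error only above $d_*$, and there maximum likelihood is asymptotically optimal.

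\end{document}
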